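# A Short Proof of the Coding Theorems for Relay Channels with Confidential Messages

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the relay channel with confidential messages, a relay assists a transmission while part of the message is to be hidden from it. Oohama stated inner and outer bounds on the rate regions of this channel for deterministic and stochastic encoders. We give a short, self-contained proof for finite alphabets. The direct part uses one entropy estimate for random codes, which yields both reliability and secrecy. The converse part obtains four outer bounds from one lemma. Both stochastic bounds and all the deterministic outer bounds are proved as stated, including the cardinality constraints. The deterministic inner bounds are false as originally stated. We give a counterexample and prove the corrected form due to Oohama and Watanabe.

## I. Introduction

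The study of secrecy over noisy channels begins with the wire-tap channel of Wyner [1] and its extension by Csiszár and Körner [2]. The basic coding theorems for relay channels are due to Cover and El Gamal [3]. Oohama [4], [5] joined the two subjects in the relay channel with confidential messages (RCC), where the relay is also the eavesdropper. He and Yener [7] studied further strategies for such a relay.

The main result of [5] places the rate region of an arbitrary finite RCC between single-letter bounds. This is Theorem 5 of [5] for stochastic encoders, with Theorems 1–4 as its deterministic counterparts. Oohama and Watanabe [6] later noted errors in the deterministic results and corrected them. Their paper, whose direct part uses the information spectrum method, is the closest work to this one. For broadcast channels, they treated both kinds of encoder together in [8], using channel resolvability.

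In this paper we prove Theorem 5 of [5] and the outer bounds of its Theorems 2–4 at full strength. The inner bounds of its Theorems 1 and 3 cannot be proved, since they are false (Example 1). We prove them in the form given in [6]. Gaussian channels are not considered.

The proof is simpler in two ways.

1. The direct part of [5] uses a random partition, five typicality decoders and a separate typicality estimate of the equivocation. We use one inequality four times, followed by the chain rule. No typical sets, decoding thresholds, binning or resolvability theorem are needed. One code serves both kinds of encoder and reaches boundary points without time sharing or a closure argument.
2. The converse part of [5] takes seven lemmas and four appendices. We write the rate constraints in terms of six output entropies, bound these once, and substitute. In particular, the step from the stochastic outer bound to its deterministic analogue is one use of data processing.

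The ingredients are known, and the contribution is the reduction to them. The superposition code comes from [3], and the backward order of decoding from [9], [10]. The dummy index and the expansion of the equivocation go back to [1]. Rate splitting, channel prefixing and the method for cardinality bounds follow [2]. The Jensen step in Lemma 1 is the one used for resolvability by Hayashi [11] and by Hou and Kramer [12]. The auxiliary variables and the telescoping identity of the converse are those of [5], which adapts [2].

## II. Relay Channels with Confidential Messages

All alphabets are finite and logarithms are natural. The channel $\Gamma(y,z|x,s)$ takes $x$ from the sender and $s$ from the relay. It delivers $y$ to the receiver and $z$ to the relay.

The common message $M\in\mathcal M$ and the private message $K\in\mathcal K$ are independent and uniform. A stochastic encoder of length $n$ is a matrix $f(x^n|k,m)$. A deterministic encoder is a one-to-one map $\mathcal K\times\mathcal M\to\mathcal X^n$. The relay sends $S_i=g_i(Z^{i-1})$. Thus $(K,M,X^n,Y^n,Z^n)$ has the law

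$$\frac{f(x^n|k,m)}{|\mathcal K||\mathcal M|}\prod_{i=1}^n\Gamma\bigl(y_i,z_i\,|\,x_i,g_i(z^{i-1})\bigr).\tag{1}$$

The receiver estimates $(K,M)$ from $Y^n$, and the relay estimates $M$ from $Z^n$. A nonnegative triple $(R_0,R_1,R_{\rm e})$ is *achievable* if, for some sequence of codes, both error probabilities tend to zero and

$$\tfrac1n\log|\mathcal M|\to R_0,\qquad \tfrac1n\log|\mathcal K|\to R_1,\qquad \liminf_{n\to\infty}\tfrac1nH(K|Z^n)\ge R_{\rm e}.$$

As usual, the limit of the equivocation in [5] is read as a lower limit. The achievable triples form the region $\mathcal R_{\rm d}$ for deterministic encoders and $\mathcal R_{\rm s}$ for stochastic encoders. Clearly $\mathcal R_{\rm d}\subseteq\mathcal R_{\rm s}$.

## III. Main Results

Every single-letter law below satisfies $p(y,z|x,s)=\Gamma(y,z|x,s)$. Put $\nu_1=|\mathcal X||\mathcal S|$, $\nu_2=|\mathcal X||\mathcal S||\mathcal Z|$ and $[a]^+=\max\{a,0\}$. For auxiliary variables $U,V$, set

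$$I_0=\min\{I(US;Y),I(U;Z|S)\},\qquad I_1=I(V;Y|US),\qquad I_2=I(V;Z|US).$$

The basic constraints on a nonnegative triple are

$$R_0\le I_0,\qquad R_0+R_1\le I_0+I_1,\qquad R_{\rm e}\le\min\{R_1,[I_1-I_2]^+\}.\tag{2}$$

### A. Deterministic Case

In this subsection $V=X$. Define two classes of laws:

- $\mathcal P_1$: $U\to XS\to YZ$ and $|\mathcal U|\le\nu_1+3$.
- $\mathcal P_2$: $U\to XSZ\to Y$ and $|\mathcal U|\le\nu_2+3$.

Let $\mathcal R_{\rm d}^{\rm(in)}$ and $\mathcal R_{\rm d}^{\rm(out)}$ be the unions of the sets (2) over $\mathcal P_1$ and $\mathcal P_2$, respectively. Replacing the sum constraint by $R_1\le I_1$ in the first union gives a subset $\tilde{\mathcal R}_{\rm d}^{\rm(in)}$.

**Theorem 1.** *For every $\Gamma$, we have $\mathcal R_{\rm d}^{\rm(in)}\subseteq\mathcal R_{\rm s}$. A triple belongs to $\mathcal R_{\rm d}$ if, for some law in $\mathcal P_1$, it satisfies (2) and*

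$$R_{\rm e}\le[R_1-I_2]^+.\tag{3}$$

Condition (3) is the correction made in [6]. It cannot be dropped.

**Example 1.** Let $|\mathcal S|=1$, let $Y=X$ be binary, and let $Z$ be $X$ erased with probability $1/2$. Constant $U$ and uniform $X$ show that $(0,a,a)\in\tilde{\mathcal R}_{\rm d}^{\rm(in)}$ for $a=\frac12\log2$.

Now take any deterministic encoder. The set $A$ of unerased positions is independent of $X^n$ and has the same law as its complement. Hence

$$2I(X^n;Z^n)=H(X_A|A)+H(X_{A^c}|A)\ge H(X^n),$$

and $H(K|Z^n)\le H(X^n|Z^n)\le\frac12H(X^n)$. So $R_{\rm e}\le(R_0+R_1)/2$ on $\mathcal R_{\rm d}$, and $(0,a,a)\in\mathcal R_{\rm s}\setminus\mathcal R_{\rm d}$.

There are two more outer regions in [5]. The region $\tilde{\mathcal R}_{\rm d}^{\rm(out)}$ is the union over $\mathcal P_1$ of the sets

$$\begin{gathered}R_0\le I_0,\qquad R_1\le I(X;YZ|US),\qquad R_0+R_1\le I(XS;Y),\\ R_{\rm e}\le\min\{R_1,I(X;Y|ZUS)\}.\end{gathered}$$

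With $\zeta=I(S;Y|U)-I(S;Z|U)$, the region $\hat{\mathcal R}_{\rm d}^{\rm(out)}$ is the union over $\mathcal P_1$ of the sets

$$R_0\le I_0,\qquad R_0+R_1\le I_0+I_1+[\zeta]^+,\qquad R_{\rm e}\le\min\{R_1,[I_1-I_2+\zeta]^+\}.$$

**Theorem 2.** *For every $\Gamma$,*

$$\mathcal R_{\rm d}\subseteq\mathcal R_{\rm d}^{\rm(out)},\qquad \mathcal R_{\rm d}\subseteq\mathcal R_{\rm s}\subseteq\tilde{\mathcal R}_{\rm d}^{\rm(out)}.$$

*If $\Gamma(z|x,s)$ does not depend on $s$, then $\mathcal R_{\rm d}\subseteq\hat{\mathcal R}_{\rm d}^{\rm(out)}$. For a triple in $\mathcal R_{\rm d}$, the law in each of these three bounds can be chosen so that also*

$$R_{\rm e}\le R_1-H(Z|US)+H(Z|XS).\tag{4}$$

The hypothesis on $\Gamma(z|x,s)$ covers the independent class of [5]. This hypothesis and the extra constraint (4) come from [6]. On $\mathcal P_1$ the right side of (4) equals $R_1-I_2$.

### B. Stochastic Case

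Define $\mathcal Q_j$, $j=1,2$, by the bounds $|\mathcal U|\le\nu_j+3$ and $|\mathcal V|\le\nu_j^2+4\nu_j+3$, together with these Markov chains:

- $\mathcal Q_1$: $U\to V\to XS\to YZ$ and $US\to V\to X$.
- $\mathcal Q_2$: $U\to V\to XSZ\to Y$, $US\to VX\to Z$ and $US\to V\to X$.

Let $\mathcal R_{\rm s}^{\rm(in)}$ and $\mathcal R_{\rm s}^{\rm(out)}$ be the unions of the sets (2) over $\mathcal Q_1$ and $\mathcal Q_2$, respectively.

**Theorem 3** ([5, Theorem 5]). *For every $\Gamma$,*

$$\mathcal R_{\rm s}^{\rm(in)}\subseteq\mathcal R_{\rm s}\subseteq\mathcal R_{\rm s}^{\rm(out)}.$$

The matching result of [5, Corollary 1] takes the following correct form; see also [6].

**Corollary 1.** *Suppose that $\Gamma(y,z|x,s)=\Gamma(y|x,s)\Gamma(z|y,s)$. Then $\mathcal R_{\rm s}=\tilde{\mathcal R}_{\rm d}^{\rm(in)}=\tilde{\mathcal R}_{\rm d}^{\rm(out)}$. The region $\mathcal R_{\rm d}$ is obtained by adding (3) to the constraints that define $\tilde{\mathcal R}_{\rm d}^{\rm(in)}$.*

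*Proof:* On $\mathcal P_1$ we have $I(X;Z|YUS)=0$. Therefore $I(X;YZ|US)=I_1$ and $I(X;Y|ZUS)=I_1-I_2$. Apply Theorems 1 and 2. ∎

## IV. Proofs of the Theorems

### A. Derivations of the Inner Bounds

The following lemma, proved in Appendix A, is our only random coding estimate. Words have length $B$, and channels act on them letter by letter.

**Lemma 1.** *Fix finite random variables $D,E,F$ and a set $\mathcal W$ with*

$$|\mathcal W|\le1+3\exp\{BI(E;F|D)-B^{2/3}\}.$$

*Draw a word $\mathbf D$ i.i.d. from $p_D$. Given $\mathbf D$, draw independent words $\mathbf E(w)$, $w\in\mathcal W$, through $p_{E|D}$. Let $W$ be uniform on $\mathcal W$ and independent of these words. Draw $\mathbf F$ from $(\mathbf D,\mathbf E(W))$ through $p_{F|DE}$. Then*

$$H\bigl(W\,|\,\mathbf F,\mathbf D,\{\mathbf E(w)\}_w\bigr)\le\epsilon_B:=\kappa\sqrt B\exp(-B^{1/6}),$$

*where $\kappa$ depends only on $p_{DEF}$.*

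Small conditional entropy implies reliable decoding. Indeed, every distribution $p$ satisfies $1-\max p\le-\log\max p\le H(p)$. So the error probability of a maximum a posteriori (MAP) estimate is at most the corresponding conditional entropy.

**Lemma 2.** *Suppose that $UV\to XS\to YZ$, and that $R_0,R_1\ge0$ satisfy the first two constraints of (2). Let*

$$r=\min\{R_1,I_1\},\qquad 0\le r'\le\min\{I_2,I_1-r\}.$$

*Then $(R_0,R_1,[r+r'-I_2]^+)$ belongs to $\mathcal R_{\rm s}$. If $V=X$ and $r'=0$, it belongs to $\mathcal R_{\rm d}$.*

*Proof:* Let $B$ be the largest integer with $B^2<n$. We use $B$ blocks of length $B$. In the remaining $O(B)$ positions, the sender and the relay send fixed letters.

**Messages.** An *index of rate $a\ge0$* is a uniform variable with $\lceil\exp(Ba-B^{2/3})\rceil$ values. One index, or an independent pair, of total rate at most $I(E;F|D)$ meets the size condition of Lemma 1. Take independent indices

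- $M_b$ and $K'_b$ of rates $R_0$ and $R_1-r$, for $1\le b<B$;
- $L_b$ and $J_b$ of rates $r$ and $r'$, for $1\le b\le B$.

Put $T_b=(M_b,K'_b)$, and give $T_0$ and $T_B$ a fixed value. The rate of $T_b$ is $R_0+R_1-r\le I_0$. A letter without the subscript $b$ denotes the whole sequence. The messages are $M$ and $K=(K',L)$, whose rates tend to $R_0$ and $R_1$. The sequence $J$ is private randomness of the sender.

**Encoding.** Generate a superposition codebook $\mathcal C$ with words

$$\mathbf s(t'),\qquad \mathbf u(t',t),\qquad \mathbf v(t',t,l,j),$$

using $p_S$, $p_{U|S}$ and $p_{V|US}$ in turn. The words of each layer are independent given the earlier layers. In block $b$, the sender takes the three words indexed by $(t',t,l,j)=(T_{b-1},T_b,L_b,J_b)$ and passes them through $p_{X|UVS}$.

We first study an *ideal run*, in which the relay always sends the correct word $\mathbf s(T_{b-1})$. Call its output blocks $\mathbf Y_b,\mathbf Z_b$. Averaged over $\mathcal C$, the letters at each position have the law of $UVXSYZ$.

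**Four entropies.** Each entropy in the following table is at most $\epsilon_B$, for a common $\kappa$.

| Entropy | $(D,E,F)$ | Rate condition |
|---|---|---|
| $H(T_b\mid T_{b-1}\mathbf Z_b\mathcal C)$ | $(S,U,Z)$ | $R_0+R_1-r\le I(U;Z\mid S)$ |
| $H(T_{b-1}\mid T_b\mathbf Y_b\mathcal C)$ | $(\text{constant},US,Y)$ | $R_0+R_1-r\le I(US;Y)$ |
| $H(L_bJ_b\mid T_{b-1}T_b\mathbf Y_b\mathcal C)$ | $(US,V,Y)$ | $r+r'\le I_1$ |
| $H(J_b\mid T_{b-1}T_bL_b\mathbf Z_b\mathcal C)$ | $(US,V,Z)$ | $r'\le I_2$ |

To see this, fix the indices in the conditioning. Keep from $\mathcal C$ only the $D$-word and the candidate $E$-words for the unknown index; this can only increase the entropy. What remains is the experiment of Lemma 1. When the unknown is $T_0$ or $T_B$, the entropy is zero.

The chain rule, applied backward from the constant $T_B$, and the two middle rows give

$$H(TL|\mathbf Y\mathcal C)\le2B\epsilon_B.\tag{5}$$

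Since $T$ and $\mathcal C$ determine the $\mathbf u$ and $\mathbf s$ words in use, $H(\mathbf Z|T\mathcal C)\le B^2H(Z|US)$. By memorylessness, $H(\mathbf Z|TLJ\mathcal C)=B^2H(Z|VUS)$. Thus $I(LJ;\mathbf Z|T\mathcal C)\le B^2I_2$, and the last row gives

$$\begin{aligned}H(K|\mathbf Z\mathcal C)&\ge H(L|\mathbf ZT\mathcal C)\\&=H(LJ)-I(LJ;\mathbf Z|T\mathcal C)-H(J|L\mathbf ZT\mathcal C)\\&\ge n(r+r'-I_2)-o(n).\end{aligned}\tag{6}$$

**Choice of a codebook.** Set

$$\begin{aligned}\eta(c)&=H(K|\mathbf Z,\mathcal C=c),\\ \lambda(c)&=H(TL|\mathbf Y,\mathcal C=c)+\sum_bH(T_b|T_{b-1}\mathbf Z_b,\mathcal C=c).\end{aligned}$$

By (5) and the first row, $\mathbb E\lambda\le3B\epsilon_B$. Fix a codebook $c$ for which $\eta-B^3\lambda$ is at least its mean. Since $0\le\eta\le\log|\mathcal K|=O(B^2)$ and $B^4\epsilon_B\to0$, we get

$$\eta(c)\ge H(K|\mathbf Z\mathcal C)-o(1),\qquad\lambda(c)=O(1/B).$$

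**The actual run.** Both decoders use the MAP rules of the ideal run. After block $b$, the relay estimates $T_b$ from that block and its estimate of $T_{b-1}$. It sends the corresponding $\mathbf s$ word in the next block. The receiver estimates $(T,L)$ at the end.

Drive both runs with the same messages, encoder randomness and channel noise. With probability at least $1-\lambda(c)$, no MAP rule errs in the ideal run. On that event the runs coincide, by induction on $b$, so both actual error probabilities tend to zero. Moreover, the first $B^2$ letters of the actual output $Z^n$ then equal $\mathbf Z$. Fano's inequality gives $H(Z^n|\mathbf Z)=o(n)$, and so

$$H(K|Z^n)\ge\eta(c)-H(Z^n|\mathbf Z)\ge n(r+r'-I_2)-o(n)$$

by (6). This proves the first assertion.

**Deterministic encoder.** If $V=X$ and $r'=0$, the encoder is a function of $(K,M)$. It remains to make it one-to-one. We may assume $|\mathcal X|\ge2$, since otherwise $I_0=I_1=0$ and there is only one message pair.

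Suppose the encoder uses $N$ distinct words. The receiver succeeds with probability at most $N/(|\mathcal K||\mathcal M|)$, so $|\mathcal K||\mathcal M|-N=o(N)$. Keep one message pair for each word. Give the other pairs distinct words whose last letter differs from the fixed one; at least $|\mathcal X|^{n-1}\ge N$ such words exist. This changes the run with probability $o(1)$, so the comparison with the ideal run still applies. ∎

*Proof of $\mathcal R_{\rm s}^{\rm(in)}\subseteq\mathcal R_{\rm s}$ and of Theorem 1:* Let a triple satisfy (2) for a law in $\mathcal Q_1$, or for a law in $\mathcal P_1$ with $V=X$. The largest admissible $r'$ in Lemma 2 gives

$$[r+r'-I_2]^+=\min\{R_1,[I_1-I_2]^+\}\ge R_{\rm e},$$

so the triple is in $\mathcal R_{\rm s}$. For $V=X$, the choice $r'=0$ gives the equivocation rate $\min\{[R_1-I_2]^+,[I_1-I_2]^+\}$ with a deterministic encoder. Under (3), this is at least $R_{\rm e}$. ∎

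### B. Derivations of the Outer Bounds

Take a sequence of codes achieving $(R_0,R_1,R_{\rm e})$. Clearly $R_{\rm e}\le R_1$. Write $\lesssim$ for an inequality up to a term that vanishes as $n\to\infty$. Put

$$(\alpha_0,\alpha_1,\alpha_2)=\tfrac1n\bigl(H(Y^n),\,H(Y^n|M),\,H(Y^n|KM)\bigr).$$

Define $\beta_0,\beta_1,\beta_2$ in the same way from $Z^n$, and let $\delta_j=\alpha_j-\beta_j$. Fano's inequality gives

$$\begin{aligned}R_0&\lesssim\min\{\alpha_0-\alpha_1,\ \beta_0-\beta_1\},\\ R_1&\lesssim\tfrac1nI(K;Y^n|M)=\alpha_1-\alpha_2,\\ R_{\rm e}&\lesssim\tfrac1nH(K|Z^nM)\lesssim R_1-\beta_1+\beta_2.\end{aligned}\tag{7}$$

Combining the middle line with each of the others,

$$R_0+R_1\lesssim\min\{\alpha_0,\ \beta_0+\delta_1\}-\alpha_2,\qquad R_{\rm e}\lesssim\delta_1-\delta_2.\tag{8}$$

Let $Q$ be uniform on $\{1,\dots,n\}$ and independent of all other variables. Put $(X,S,Y,Z)=(X_Q,S_Q,Y_Q,Z_Q)$. We use three choices of $U$:

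$$\text{(i) }(Q,M,Y_{Q+1}^n,Z^{Q-1}),\qquad\text{(ii) }(Q,M,Y^{Q-1},Z^{Q-1}),\qquad\text{(iii) }(Q,M,Y^{Q-1},Z_{Q+1}^n).$$

In (i) and (ii), $S$ is a function of $U$. The next lemma is proved in Appendix B.

**Lemma 3.**

*(a) For each choice, $UK\to XSZ\to Y$. The chain $U\to XS\to YZ$ holds for (ii). It holds for (iii) if $\Gamma(z|x,s)$ does not depend on $s$.*

*(b) For each choice,*

$$\alpha_0\le H(Y),\quad\beta_0\le H(Z|S),\quad\alpha_1\ge H(Y|US),\quad\beta_1\ge H(Z|US),\quad\alpha_2\ge H(Y|UK).$$

*(c) We have $\alpha_2\ge H(Y|XS)$. For a deterministic encoder, $\beta_2=H(Z|XS)$.*

*(d) For (i) and (iii),*

$$\delta_1=H(Y|U)-H(Z|U),\qquad\delta_2=H(Y|UK)-H(Z|UK).$$

For every choice of $U$, (7) and (b) give $R_0\lesssim I_0$. For deterministic encoders, (7), (b) and (c) give (4) up to a vanishing term. We now derive the other constraints in the same sense. Appendix C then reduces the alphabets and passes to the limit.

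*Proof of $\mathcal R_{\rm s}\subseteq\mathcal R_{\rm s}^{\rm(out)}$:* Use (i) and $V=UK$. Since $V$ determines $US$, part (a) gives all the Markov chains of $\mathcal Q_2$. By (b) and (d),

$$\min\{\alpha_0,\ \beta_0+\delta_1\}\le I_0+H(Y|US),\qquad\delta_1=H(Y|US)-H(Z|US),\tag{9}$$

$$\alpha_2\ge H(Y|VUS),\qquad\delta_2\ge H(Y|VUS)-H(Z|VUS).\tag{10}$$

Substitution in (8) gives $R_0+R_1\lesssim I_0+I_1$ and $R_{\rm e}\lesssim I_1-I_2$. ∎

*Proof of $\mathcal R_{\rm d}\subseteq\mathcal R_{\rm d}^{\rm(out)}$:* Use (i) again. Then (9) is unchanged, and it suffices to check (10) with $V=X$. Its first inequality follows from (c). By (a) and data processing, $I(K;Y|UX)\le I(K;Z|UX)$. Since $UK$ now determines $X$,

$$\delta_2=H(Y|UKX)-H(Z|UKX)\ge H(Y|UX)-H(Z|UX).$$

This is the second inequality, because $U$ determines $S$. ∎

*Proof of $\mathcal R_{\rm s}\subseteq\tilde{\mathcal R}_{\rm d}^{\rm(out)}$:* Use (ii). By (8), (b) and (c), $R_0+R_1\lesssim I(XS;Y)$. From (7), (8), the chain rule and (1),

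$$\begin{aligned}R_1&\lesssim\tfrac1nI(KX^n;Y^nZ^n|M)=H(YZ|U)-H(YZ|XS),\\ R_{\rm e}&\lesssim\tfrac1n\bigl[I(K;Y^n|M)-I(K;Z^n|M)\bigr]\\&\le\tfrac1nI(KX^n;Y^n|Z^nM)\le H(Y|ZU)-H(Y|XSZ).\end{aligned}$$

By (a), the two final expressions equal $I(X;YZ|US)$ and $I(X;Y|ZUS)$. ∎

*Proof of $\mathcal R_{\rm d}\subseteq\hat{\mathcal R}_{\rm d}^{\rm(out)}$:* Use (iii) and $V=X$. By (d), $\delta_1=H(Y|US)-H(Z|US)+\zeta$. By (a) and (c), $\alpha_2\ge H(Y|XUS)$ and $\beta_2=H(Z|XUS)$. Hence (8) and (b) give

$$R_0+R_1\lesssim I_1+\min\{I(US;Y),\ I(U;Z|S)+\zeta\},\qquad R_{\rm e}\lesssim I_1-I_2+\zeta.$$

The minimum is at most $I_0+[\zeta]^+$. ∎

## Appendix

### A. Proof of Lemma 1

The posterior probability of $w$ is proportional to

$$\Lambda_w=\prod_{i=1}^B\frac{p(F_i|D_i,E_i(w))}{p(F_i|D_i)}.$$

Given $W,\mathbf D,\mathbf E(W),\mathbf F$, each $\Lambda_w$ with $w\ne W$ has mean one. For $0<\rho\le1$ and $x\ge0$ we have $\rho\log(1+x)\le\log(1+x^\rho)\le x^\rho$. By Jensen's inequality, the entropy in question is therefore

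$$\mathbb E\log\frac{\sum_w\Lambda_w}{\Lambda_W}\le\mathbb E\log\Bigl(1+\frac{|\mathcal W|-1}{\Lambda_W}\Bigr)\le\frac{(|\mathcal W|-1)^\rho}{\rho}\,\mathbb E\Lambda_W^{-\rho}.$$

Now $\log\Lambda_W$ is a sum of $B$ bounded i.i.d. variables of mean $I(E;F|D)$. Taylor's formula gives

$$\mathbb E\Lambda_W^{-\rho}\le\exp\{-B\rho I(E;F|D)+\gamma B\rho^2\},$$

where $\gamma$ depends only on $p_{DEF}$. Take $\rho=B^{-1/2}$ and $\kappa=3\exp\gamma$. ∎

### B. Proof of Lemma 3

(a) The letter $y_i$ occurs only in the $i$th factor of (1). So, given all the other variables, $Y_i$ has the law $\Gamma(\cdot|X_i,S_i,Z_i)$. This gives the first chain.

For (ii), sum (1) over $y_{i+1}^n$ and $z_{i+1}^n$. For (iii), sum over $y_{i+1}^n$ only, which turns the later factors into $\Gamma(z_j|x_j)$. In both cases $y_i$ and $z_i$ then occur only in the $i$th factor. This gives the second chain.

(b) Expand each entropy by the chain rule. For $\alpha_0$, drop the conditioning. For $\beta_0$, use $H(Z_i|Z^{i-1})\le H(Z_i|S_i)$. For the lower bounds, expand forward or backward according to whether $U$ contains the past or the future of that output. Then add the missing conditioning variables.

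(c) By (1),

$$n\alpha_2\ge\sum_iH(Y_i|Y^{i-1}Z^{i-1}X^nKM)=nH(Y|XS).$$

If $KM$ determines $X^n$, then $n\beta_2=\sum_iH(Z_i|Z^{i-1}X^nKM)=nH(Z|XS)$.

(d) We have

$$H(Z^{i-1}Y_i^n|M)-H(Z^iY_{i+1}^n|M)=H(Y_i|MY_{i+1}^nZ^{i-1})-H(Z_i|MY_{i+1}^nZ^{i-1}).$$

Summed over $i$, the left side telescopes to $n\delta_1$. This proves the first identity for (i). Replacing $M$ by $KM$ proves the second. For (iii), exchange $Y$ and $Z$. ∎

### C. Cardinality Bounds and Passage to the Limit

Consider a nonempty polytope of probability vectors defined by nonnegativity and $k$ linear equations. A linear function attains its maximum at a vertex, and a vertex has at most $k$ nonzero entries.

We apply this to $p(u)$, keeping the conditional law of the other variables given $U$. Entropies conditioned on $U$ are linear in $p(u)$. The Markov chains and functional relations used above survive this reweighting.

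*The classes $\mathcal P_2$ and $\mathcal Q_2$.* Take $V=X$ for $\mathcal P_2$. Fix $p(x,s,z)$. These $\nu_2$ equations include normalization and fix the law of $XSYZ$. Also fix $H(Y|US)$, $H(Z|US)$ and $H(Y|VUS)$, and maximize $H(Z|VUS)$. This leaves at most $\nu_2+3$ values of $U$. The quantities $I_0$, $I_1$ and the right side of (4) are unchanged, and $I_2$ does not increase.

For $\mathcal Q_2$, next reweight $p(v|u)$ for each remaining $u$, keeping the law of the other variables given $V$. Fix $p(x,s,z|u)$ and $H(Y|VS,U=u)$, and maximize $H(Z|VS,U=u)$. Again $I_0$ and $I_1$ are unchanged, and $I_2$ does not increase. At most $\nu_2+1$ values of $V$ remain for each $u$, so

$$|\mathcal V|\le(\nu_2+1)(\nu_2+3)=\nu_2^2+4\nu_2+3.$$

The variable $V$ still determines $US$ and satisfies $V\to XSZ\to Y$, so the law is in $\mathcal Q_2$.

*The class $\mathcal P_1$.* Fix $p(x,s)$, $H(Y|US)$ and $H(Z|US)$. Also fix $H(YZ|US)$ for $\tilde{\mathcal R}_{\rm d}^{\rm(out)}$, or $\zeta$ for $\hat{\mathcal R}_{\rm d}^{\rm(out)}$. These $\nu_1+3$ equations preserve every bound involved, including (4), so any vertex will do.

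For each $n$ we now have a law in the required class that satisfies the required inequalities up to a vanishing term. Each class is compact, since its alphabets are bounded and its defining conditions are closed. All the bounds are continuous in the law, so the limit of a convergent subsequence satisfies them exactly. This completes the proofs of Theorems 2 and 3. ∎
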